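\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbf Z}
\newcommand{\R}{\mathbf R}
\newcommand{\C}{\mathbf C}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Kb}{\bar K}
\title{An elementary proof of Namikawa's counter-example\\
to the global Torelli problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

An irreducible symplectic manifold is a compact K\"ahler manifold $X$
which is simply connected and whose holomorphic 2-forms are the
multiples of one symplectic form. The group $H^2(X,\Z)$ carries a
Hodge structure and the Beauville--Bogomolov form $q_X$ [Be].
Debarre [De] showed that these data need not determine $X$ up to
isomorphism. His examples are bimeromorphic, and two weaker questions
remained. In both, $X$ and $Y$ are irreducible symplectic manifolds of
equal dimension, and $\phi:H^2(Y,\Z)\to H^2(X,\Z)$ is a Hodge isometry.
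\medskip

{\bf Bimeromorphic Torelli Problem}: {\em Must there be a
bimeromorphic map from $X$ to $Y$?}
\medskip

{\bf Polarized Torelli Problem}: {\em If $\phi$ takes an ample class
$M$ to an ample class $L$, must $(X,L)$ and $(Y,M)$ be isomorphic?}
\medskip

Namikawa answered both in the negative, using the generalized Kummer
fourfolds $K^2(T)$.
\medskip

{\bf Theorem} ([Na]). {\em Let $T$ be a 2-dimensional complex torus
which is not isomorphic to its dual $T^*$. Suppose that either

{\rm (a)} $\NS(T)=0$, or

{\rm (b)} $\NS(T)=\Z H$, where $H$ is ample and $H^2=6$.

\noindent
Put $X=K^2(T)$ and $Y=K^2(T^*)$. Then there is a Hodge isometry
$\phi:H^2(Y,\Z)\to H^2(X,\Z)$, but $X$ and $Y$ are not bimeromorphic.
In case {\rm (b)}, $\phi$ can be chosen to take an ample class to an
ample class.}
\medskip

The proof in [Na] follows the exceptional divisor $E$ of the
Hilbert--Chow map $K^2(T)\to\Kb(T)$. A bimeromorphic map is an
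isomorphism in codimension one and preserves $q$. A computation in the
Picard lattice and a positivity argument show that it preserves the
class of $E$, and hence $E$ itself. Finally, $T$ is the Albanese torus
of a resolution of $E$. Magni [Ma, \S8] extends the result to further
Abelian surfaces; for the relation with monodromy, see [M-M, \S4].

We work instead on $\Kb(T)$, which is a quotient of $\C^4$. The point
is that in case (a) it contains no divisor at all, so that Hartogs'
theorem makes every bimeromorphic map $\Kb(T)\dashrightarrow\Kb(T^*)$
an isomorphism. None of the steps just listed is then needed, and the
cohomology of $X$ is used only to write down $\phi$. In case (b) we
keep the invariance of $q$ and Namikawa's lattice computation, but
again need neither $E$, nor its resolution, nor an Albanese map.

The examples and the isometry are Namikawa's, as is the observation
that $T$ appears in the singular locus of $\Kb(T)$. The device of
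lifting a map to affine space and extending it there is taken from
Boissi\`ere, Nieper-Wi\ss kirchen and Sarti [B-N-S, proof of Theorem
3.1], who apply it to automorphisms already known to preserve $E$.
The idea of following the Hilbert--Chow contraction, used in case (b),
appears for Hilbert schemes of $K3$ surfaces in [Ok] and [M-M-Y].

Paragraphs {\bf 1}--{\bf 4} treat case (a), and paragraph {\bf 5}
treats case (b).
\medskip

{\bf 1}. For a 2-dimensional complex torus $T$, put
$$ N=\{(x,y,z)\in T^3;\ x+y+z=0\}\cong T\times T,\qquad
\Kb(T)=N/S_3 , $$
where $S_3$ permutes the coordinates. The space $\Kb(T)$ is compact
and normal. The manifold $K^2(T)$ parametrizes the subschemes of $T$
of length 3 and sum 0. It is irreducible symplectic, and the
Hilbert--Chow map $\pi:K^2(T)\to\Kb(T)$ is a bimeromorphic morphism
[Be, \S7].

The group $S_3$ acts freely except at the points with two equal
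coordinates. Near a general such point the quotient is
$\C^2\times(\C^2/\pm1)$, which is singular. So the singular locus
$\Sigma$ of $\Kb(T)$ is the image of the map
$$ T\to\Kb(T),\qquad x\mapsto[x,x,-2x]. $$
This map is injective, because $x$ is the repeated entry. As $T$ is
smooth and compact, it is the normalization of $\Sigma$. Biholomorphic
tori are isomorphic, and therefore
\begin{equation}\label{rec}
\Kb(T)\cong\Kb(T')\quad\Longrightarrow\quad T\cong T'.
\end{equation}

{\bf 2}. We quote the description of the second cohomology
([Be, \S7], [Yo, Lemma 4.10, Proposition 4.11]). There is a Hodge
isometry onto an orthogonal sum
\begin{equation}\label{h2}
(H^2(K^2(T),\Z),q)\cong H^2(T,\Z)\oplus\Z\delta ,
\end{equation}
where $H^2(T,\Z)$ has the cup product and $\delta$ is a $(1,1)$-class
of square $-6$. Here $a\in H^2(T,\Z)$ corresponds to the pull-back of
the class on $\mathrm{Sym}^3(T)$ induced by $\sum_i\mathrm{pr}_i^*a$.
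\medskip

{\bf 3}. The group $H^2(T^*,\Z)$ is dual to $H^2(T,\Z)$, so Poincar\'e
duality gives an isomorphism $\alpha:H^2(T^*,\Z)\to H^2(T,\Z)$. Shioda
[Sh] showed that $\alpha$ is a Hodge isometry. Write $\delta^*$ for
the class $\delta$ of $Y$. In view of (\ref{h2}), setting
$\phi=\alpha$ on $H^2(T^*,\Z)$ and $\phi(\delta^*)=\delta$ defines the
Hodge isometry of the Theorem.

In case (a), $\alpha$ shows that $\NS(T^*)=0$ as well. A curve on a
torus has positive area, hence non-zero class, so neither $T$ nor
$T^*$ contains a curve. Since $X$ and $Y$ are bimeromorphic to
$\Kb(T)$ and $\Kb(T^*)$, case (a) follows from (\ref{rec}) and the
next statement.
\medskip

{\bf Proposition}. {\em If the 2-dimensional tori $T$ and $T'$ contain
no curves, then every bimeromorphic map
$g:\Kb(T)\dashrightarrow\Kb(T')$ is an isomorphism.}
\medskip

{\bf 4}. ({\em Proof of Proposition}): First, $N\cong T\times T$
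contains no hypersurface. Indeed, a hypersurface which meets a slice
$T\times\{t\}$ or $\{t\}\times T$ must contain it, since otherwise it
would cut out a curve. It would thus contain one horizontal slice,
and then every vertical slice, which is absurd.

Write $\Kb(T)=\C^4/\Gamma$ with $\Gamma=\pi_1(N)\rtimes S_3$, and
likewise $\Kb(T')=\C^4/\Gamma'$. The map $g$ restricts to an
isomorphism $U\to U'$ between complements of proper closed analytic
subsets, and we may take these subsets to contain the singular loci.
The preimage $\tilde U\subset\C^4$ of $U$ is then a covering of $U$
with group $\Gamma$. Since $N$ has no hypersurface, the analytic set
$\C^4\setminus\tilde U$ has codimension at least 2. Hence $\tilde U$
is connected and simply connected. The same holds for the preimage
$\tilde U'$ of $U'$.

Thus $g$ lifts to an isomorphism $F:\tilde U\to\tilde U'$ of universal
coverings, with $F\Gamma F^{-1}=\Gamma'$. By Hartogs' theorem, $F$ and
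$F^{-1}$ extend to holomorphic maps $\C^4\to\C^4$. By continuity the
extensions are mutually inverse and still satisfy
$F\Gamma F^{-1}=\Gamma'$. So $F$ descends to an isomorphism
$\C^4/\Gamma\to\C^4/\Gamma'$ which agrees with $g$ on $U$.
\hfill$\square$
\medskip

{\bf 5}. We turn to case (b), where $X$ and $Y$ are projective. Here
we use one more general fact: a birational map between irreducible
symplectic manifolds is an isomorphism in codimension one, and the
induced map on $H^2$ is a Hodge isometry ([O, Proposition I.6.2],
[Huy, Lemma 2.6]).

Represent $H$ by a line bundle. Then $H\boxtimes H\boxtimes H$
descends to an ample line bundle on $\mathrm{Sym}^3(T)$. Restrict it
to $\Kb(T)$, and let $h$ be the pull-back to $X$. As $\Kb(T)$ is
normal, $\pi_*\mathcal O_X=\mathcal O_{\Kb(T)}$, and so
\begin{equation}\label{proj}
\Kb(T)=\mathrm{Proj}\bigoplus_{k\ge0}H^0(X,kh).
\end{equation}
Since $X$ is simply connected, (\ref{h2}) gives
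$$ \mathrm{Pic}(X)=\Z h\oplus\Z\delta,\qquad
q(ah+b\delta)=6(a^2-b^2). $$
In particular, $\pm h$ are the only line bundles of square 6.

The Abelian surface $T^*$ has N\'eron--Severi group
$\Z\alpha^{-1}(H)$. After replacing $\alpha$ by $-\alpha$ if
necessary, $\alpha^{-1}(H)$ is ample. It defines in the same way a
line bundle $h^*$ on $Y$, and $\phi(h^*)=h$.

Suppose that $f:X\dashrightarrow Y$ is birational. Then $f^*h^*$ has
square 6, so it is $\pm h$. As $f$ is an isomorphism in codimension
one, $h^*$ and $f^*h^*$ have isomorphic section rings. This excludes
$-h$, whose positive multiples have no non-zero sections. Now
(\ref{proj}) gives $\Kb(T)\cong\Kb(T^*)$, and (\ref{rec}) gives
$T\cong T^*$, a contradiction.

It remains to find the polarizations. The class $h$ is nef, and it is
trivial on the fibers of $\pi$. An ample class $ah+b\delta$ therefore
has $b\ne0$, and we fix the sign of $\delta$ in (\ref{h2}) so that
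$b<0$. Dividing by $|b|$ and adding a positive multiple of $h$, we see
that $L=mh-\delta$ is ample for all large $m$. With the same choice of
sign on $Y$, so is $M=mh^*-\delta^*$. Since $\phi(M)=L$, the Theorem
is proved. \hfill$\square$
\medskip

{\bf Remark 1}. For completeness we recall why tori as in the Theorem
exist. Let $T=\R^4/\Z^4$ have complex structure $J$. Homomorphisms
$T\to T^*$ are the $J$-invariant integral bilinear forms. The
isomorphisms are the unimodular ones, and $\NS(T)$ consists of the
alternating ones.

For (a), put $S=\mathrm{SL}_4(\R)$ and let $J$ run through one
$S$-conjugacy class. For (b), fix an alternating form $H$ of type
$(1,3)$, put $S=\mathrm{Sp}(H,\R)$, and let $J$ run through the
$S$-conjugacy class of complex structures polarized by $H$. In each
case the class is connected, and it generates $S$ because proper
normal subgroups of $S$ are central. So for $J$ outside countably
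many proper real-analytic subsets, every $J$-invariant integral form
is $S$-invariant. Such a form is zero in case (a) and an integer
multiple of $H$ in case (b). It is never unimodular.
\medskip

{\bf Remark 2}. The proof applies to $K^n(T)$ for every $n\ge2$, with
$N\cong T^n$, with $S_{n+1}$ in place of $S_3$, and with $2n+2$ in
place of 6. Only (\ref{rec}) needs a further word. The action is free
in codimension one, so the stabilizer of a point of $N$ is the local
fundamental group of the smooth locus of $N/S_{n+1}$ at its image.
The order of the stabilizer is thus intrinsic to the quotient. It is
at least $n!$ exactly at the points $[x,\dots,x,-nx]$, and $T$ is the
normalization of this locus.

\end{document}
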